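# The rate of electric charge non-conservation near rotating black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** If the photon has a small mass $m$, a black hole changes the electric charge seen by an outside observer. We prove that for a Kerr black hole of mass $M$ and any spin, with moving sources and arbitrary finite-energy initial data, this charge relaxes at the rate $m^2r_+$ to an explicit integral of the current. The error is of order $mM$ uniformly in time, and this order is optimal. The corresponding law in the presence of a cosmological horizon is also derived.

---

In Maxwell's theory the electric flux through a closed surface changes only when charges cross it. This is no longer true for the Proca equations

$$\nabla^\mu F_{\mu\nu}-m^2A_\nu=-4\pi J_\nu ,\qquad F=dA, \tag{1}$$

written here with signature $-+++$. Even if $J$ is conserved, so that $\nabla\cdot A=0$, the mass term acts as an additional current which a black hole can absorb. Stationary black holes have no massive vector hair [1]. A charge $q$ held at radius $R_c$ outside a Schwarzschild hole of radius $R_g$ creates, for $m\to0$, the static field of the smaller charge [2,3]

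$$q_{\rm eff}=q\,(1-R_g/R_c). \tag{2}$$

On this basis Dolgov, Maeda and Torii [3] proposed a mechanism of charge non-conservation that works for arbitrarily small $m$. They left open the time-dependent problem and the role of the cosmological horizon.

Three different time scales have since been proposed. In Refs. [4] it is $1/m$, and in Refs. [5] it is independent of $m$. Mirbabayi and Gruzinov [6] found, numerically and by a quasi-stationary argument, a spherically symmetric mode with decay rate $m^2R_g$, and noted the analogous rate for the Reissner–Nordström metric. They gave no error estimate and did not determine how the mode is excited by moving charges. The oscillating tails that remain at much later times are studied for non-rotating holes in Refs. [7].

In this paper we solve the time-dependent problem at small $m$ for a Kerr black hole, the extremal one included, with no symmetry assumed for the field or its sources. We show that the observed charge obeys the integrated form of

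$$\dot Q=-m^2r_+\,(Q-Q_*),\qquad Q_*=-\int J_t\,\sqrt{-g}\,d^3x ,$$

with an error $O(mM)$ that does not grow with time. Equation (2) and the rate of Ref. [6] are special cases. Three earlier ideas enter the proof: the positive energy of axisymmetric Maxwell fields found by Prabhu and Wald [8], which we extend to massive fields; the use of Killing vectors as Maxwell potentials [9]; and surface currents on the horizon [10].

Let us consider the Kerr metric with $0\le a\le M$,

$$ds^2=-N^2dt^2+X(d\phi-\omega\,dt)^2+\Sigma\,(dr^2/\Delta+d\theta^2), \tag{3}$$

$$N^2=\frac{\Sigma\Delta}{\mathcal A},\qquad X=\frac{\mathcal A\sin^2\theta}{\Sigma},\qquad \omega=\frac{2Mar}{\mathcal A}.$$

Here $x=\cos\theta$, $\Sigma=r^2+a^2x^2$, $\Delta=r^2-2Mr+a^2$ and $\mathcal A=(r^2+a^2)^2-a^2\Delta\sin^2\theta$. The horizon $r_+$ is the larger root of $\Delta$. We write $T=\partial_t$, $Z=\partial_\phi$, $K=T+\omega Z$ and $dV=\Sigma\,dr\,d\Omega$. The symbol $\flat$ lowers an index, and $\iota$ and $\nabla\cdot$ contract the first index. In all estimates $M=1$, so that $m$ stands for $mM$.

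Fix a smooth function $0\le\zeta(r)\le1$, equal to 1 for $r\le3$ and to 0 for $r\ge4$, and put

$$v=t+\rho,\qquad u=t-\rho,\qquad \rho(r)=-\int_r^4\frac{2r\zeta}{\Delta}\,dr\le0 . \tag{4}$$

The function $v$ is smooth across the future horizon and $u$ across the past one. We use the spacelike surfaces $S^+_s=\{v=s\}$ and $S^-_s=\{u=s,\ v\ge0\}$. Both coincide with $t=s$ for $r\ge4$.

Let $A$ be a solution of (1), smooth for $v\ge0$ up to and including the future horizon. Let $J$ be smooth, conserved, and zero for $r\ge R$, where $R>4$. Charges may cross the horizon. Define

$$Q(t)=\frac1{4\pi}\oint_{r=R}\Sigma F^{tr}d\Omega,\qquad Q_*(t)=-\int_{S^-_t}J\cdot T\,dV . \tag{5}$$

The size of the initial field and of the source is measured by

$$E_0=\int_{S_0^+}\big(|F|^2+m^2|A|^2\big)dV<\infty,$$

$$\|J\|_t=\sup_{0\le v\le t}|J|+\int_0^t\sup_{S_v^+}\big(|J^r|+|J^\theta|+|\partial_tJ_\phi|\big)dv ,$$

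where $|\cdot|$ is the Euclidean norm of the components in the rest frame of the normal to $S_v^+$.

Our result is that *for all $0\le a\le1$, $0<m\le1$ and $t\ge0$,*

$$\boxed{\ \Big|\,Q(t)-e^{-\gamma t}Q(0)-\gamma\int_0^te^{-\gamma(t-s)}Q_*(s)\,ds\,\Big|\le C\,m\,\mathcal N,\qquad \gamma=m^2r_+ ,\ } \tag{6}$$

*where $\mathcal N=E_0^{1/2}+\|J\|_t$ and $C$ depends only on $R$.* Below, $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds with constants of this kind.

Averaging over $\phi$ maps solutions to solutions, leaves $Q$ and $Q_*$ unchanged, and does not increase $\mathcal N$. We may therefore take $A$ and $J$ to be axisymmetric and compute $\mathcal N$ from the averaged fields. In particular, the superradiantly growing modes [11] do not affect (6).

In the cases of interest $\mathcal N$ is bounded independently of $m$ and $t$. A Coulomb field smoothly cut off at $r\sim1/m$ has $E_0\lesssim Q^2$. The norm $\|J\|_t$ is bounded for smooth charged bodies that are at rest, orbit steadily, fall through the horizon, or are lowered over a finite distance however slowly.

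Let us first construct a positive energy, since the usual one is indefinite in the ergoregion. Write

$$A=b+\psi Z^\flat,\qquad \psi=A_\phi/X,\qquad f=db .$$

Then $b\cdot Z=0$, $\iota_Zf=0$, $\nabla\cdot b=0$, and

$$F=f+d\psi\wedge Z^\flat+\psi H,\qquad H=dZ^\flat=X^{-1}dX\wedge Z^\flat+X\,dt\wedge d\omega .$$

The vacuum Einstein equations give $\nabla\cdot H=0$, so (1) becomes

$$\nabla\cdot f+(\Box\psi)Z^\flat+\iota_{\nabla\psi}H=m^2(b+\psi Z^\flat)-4\pi J . \tag{7}$$

The field $\varepsilon=\iota_Tf=\iota_Kf$ is orthogonal to $Z$ and to $\nabla t=-K/N^2$. Contracting (7) with $Z$ and with $\varepsilon$, we find

$$\begin{aligned}\nabla\cdot(X\nabla\psi)-m^2X\psi&=-XN^{-2}\,\varepsilon\cdot\nabla\omega-4\pi J_\phi,\\ (\nabla\cdot f-m^2b)\cdot\varepsilon&=XN^{-2}\dot\psi\;\varepsilon\cdot\nabla\omega-4\pi J\cdot\varepsilon ,\end{aligned} \tag{8}$$

where $\dot\psi=\partial_t\psi$. Now set

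$$\begin{aligned}\Theta_{\mu\nu}={}&f_{\mu\alpha}f_\nu{}^\alpha-\tfrac14g_{\mu\nu}f_{\alpha\beta}f^{\alpha\beta}+m^2\big(b_\mu b_\nu-\tfrac12g_{\mu\nu}b^2\big)\\&+X\Big[\partial_\mu\psi\,\partial_\nu\psi-\tfrac12g_{\mu\nu}\big((\nabla\psi)^2+m^2\psi^2\big)\Big].\end{aligned}$$

The divergence of $\Theta^{\mu\nu}T_\nu$ equals $\dot\psi$ times the first line of (8) plus the second line. The terms with $\nabla\omega$ cancel. Hence the current $\mathcal J^\mu=-\Theta^{\mu\nu}T_\nu$ satisfies

$$\nabla\cdot\big(\mathcal J-4\pi\psi J_\phi T\big)=4\pi\big(J\cdot\varepsilon-\psi\,\partial_tJ_\phi\big). \tag{9}$$

Since $\Theta(Z,\cdot)\propto Z^\flat$, we may replace $T$ by $K$ in all fluxes of $\mathcal J$. On vectors orthogonal to $Z$, the tensor $\Theta$ is the ordinary Proca stress tensor with $F$ replaced by $F-\psi H$. The fluxes are therefore non-negative, including that through the future horizon.

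To see what this energy controls, take the orthonormal frame $e_0=K/N$, $e_1\propto\partial_r$, $e_2\propto\partial_\theta$, $e_3\propto Z$, and the null vectors

$$L=\tfrac12N(e_0-e_1),\qquad Y=(e_0+e_1)/N .$$

They extend smoothly across the past horizon, where $L=K$ is the generator. In outgoing Kerr coordinates their components are smooth also in $a$, up to $a=1$, because $\mathcal A-4r^2=\Delta(\Sigma+2r)$. The same identity shows that $V=2r\zeta/\sqrt{\mathcal A}$ satisfies $1-V\asymp N^2$. From $\nabla u=-(e_0+Ve_1)/N$ we get

$$\mathcal J^u=\frac{1+V}4N^2\,\Theta(Y,Y)+\Theta(L,Y)+\frac{1-V}{N^2}\,\Theta(L,L)\asymp|F-\psi H|_-^2+m^2|A|_-^2 . \tag{10}$$

Here $|\cdot|_-^2$ is the sum of the squared components in the frame $(L,Y,e_2,e_3)$, with the weight $N^2$ attached to $A(Y)$, $F(Y,e_2)$ and $F(Y,e_3)$. The dual norm $|\cdot|_*^2$ attaches the weight $N^{-2}$ to the corresponding components with $L$ in place of $Y$. Time reflection gives the analogue of (10) for $\mathcal J^v$. Let $\mathcal E^\pm(s)$ denote the fluxes of $\mathcal J$ through $S_s^\pm$.

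The tensor $H$ is bounded, so the term $\psi H$ is harmless if we control $\psi$. On either surface, with $\partial_r$ taken along it,

$$\int X\big[\Delta(\partial_r\psi)^2+(\partial_\theta\psi)^2\big]dr\,d\Omega\le2\mathcal E^\pm,\qquad X\asymp r^2\sin^2\theta .$$

If $r_1\ge r_+$ is the inner edge of the surface, we have the Hardy inequalities

$$\int_{r_1}^\infty\psi^2r^2dr\le4\int_{r_1}^\infty\Delta(\partial_r\psi)^2r^2dr,\qquad \oint\psi^2d\Omega\le\oint\sin^2\theta\,\big[3\psi^2+(\partial_\theta\psi)^2\big]d\Omega .$$

For the first, integrate $\psi^2\,d[(r-r_1)r^2]$ by parts and use $(r-r_1)^2\le\Delta$. For the second, integrate $\psi^2\,d(\cos\theta\sin^2\theta)$ by parts. Together they give $\int\psi^2dV\lesssim\mathcal E^\pm$.

In the other direction, $A_\phi$ vanishes on the axis, so

$$\int_{-1}^1\frac{A_\phi^2\,dx}{(1-x^2)^2}\le\int_{-1}^1(\partial_xA_\phi)^2dx .$$

This means $\oint\psi^2d\Omega\lesssim\oint F(e_2,e_3)^2d\Omega$, and hence $\mathcal E^+(0)\lesssim E_0$.

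Now integrate (9) between $S_0^+$ and $S_s^\pm$, with $s\le t$. Both regions lie in $0\le v\le t$. Spatial infinity does not contribute, by the finite speed of propagation. Only $J^r$ and $J^\theta$ enter $J\cdot\varepsilon$, and the components of $\varepsilon$ that multiply them are controlled by $\mathcal J^v$ with no degenerate weight. Thus

$$\mathcal E^\pm(s)\lesssim E_0+\|J\|_t\Big(\mathcal E^\pm(s)^{1/2}+\sup_{v\le t}\mathcal E^+(v)^{1/2}\Big).$$

Using this first for $\mathcal E^+$ and then for $\mathcal E^-$, we obtain

$$\int_{S_s^-}\big(|F|_-^2+m^2|A|_-^2\big)dV\lesssim\mathcal N^2,\qquad 0\le s\le t . \tag{11}$$

Next we derive an equation for $Q$ by pairing the solution with the Coulomb field. Let

$$B_0=\frac r\Sigma\,(dt-a\sin^2\theta\,d\phi),\qquad G=dB_0 .$$

This is the Maxwell field of charge $-1$. It satisfies

$$\nabla\cdot G=0,\qquad \Sigma\,G^{tr}=-\partial_x\frac{(r^2+a^2)\,x}{\Sigma}. \tag{12}$$

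Define

$$\Phi=\frac{r_+}{r_+^2+a^2},\qquad c=\frac1{r_+^2+a^2},\qquad k=\tfrac12c\,a^2x^2\zeta(r),\qquad B=B_0-\Phi\,dt+dk .$$

Since $B_0-\Phi\,dt=\Phi T^\flat$, the form $B$ is smooth across both horizons, and $B(K)=-\Phi N^2$. Let $\beta$ be the projection of $B$ onto the plane $(e_2,e_3)$, and let $\Xi=du\wedge\beta$.

Take any smooth function $w(u)$ that vanishes for $u\ge t$. In the inner region $r<R$ we use the current

$$j^\mu=wF^{\mu\nu}B_\nu-(wG+w'\Xi)^{\mu\nu}A_\nu+c\,wA^\mu . \tag{13}$$

By (1), (12) and $\nabla\cdot A=0$,

$$\nabla\cdot j=\tfrac12F_{\mu\nu}P^{\mu\nu}+A\cdot p-4\pi w\,J\cdot B, \tag{14}$$

where

$$P=w'\,du\wedge(B-\beta),\qquad p=m^2wB-w'D-w''g^{uu}\beta,\qquad D=\iota_{\nabla u}G+\nabla\cdot\Xi-c\,du .$$

The form $du\wedge(B-\beta)=-[\rho'B(K)+\partial_rk]\,dr\wedge du$ is bounded and has only an $(L,Y)$ component. The three terms in $p$ are smooth across the past horizon, where $B(L)=\beta(L)=0$.

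The essential point is that $D(L)$, which on the horizon is proportional to $D^r$, also vanishes there. At $r=r_+$ we have $\nabla^ru=-1/(c\Sigma)$ and $\beta^\theta=-c\,a^2x\sin\theta/\Sigma$. The three terms of $D$ therefore give

$$\Sigma D^r=\partial_x\Big[-\frac{(r_+^2+a^2)\,x}{\Sigma}+\frac{a^2x(1-x^2)}{\Sigma}+x\Big]=0 . \tag{15}$$

The average of this condition over the sphere fixes $c$, and its angular dependence fixes $k$. The middle term describes a surface current that compensates for the non-uniform distribution of charge over a rotating horizon.

The $L$-components of $B$ and $D$ are thus $O(r-r_+)$, and $r-r_+\le\sqrt\Delta\lesssim N$. So their dual norms are bounded, uniformly in $a$. For $r<R$ we obtain

$$|P|_*\lesssim|w'|,\qquad |p|_*\lesssim m^2|w|+|w'|+|w''| .$$

In the outer region $y=r-R>0$, where $u=t$ and $J=0$, we use the Yukawa form

$$j^\mu=w\,e^{-my}\big[F^{\mu\nu}B_{0\nu}-(1+my)\,G^{\mu\nu}A_\nu\big]. \tag{16}$$

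Equation (14) then holds with

$$\begin{aligned}P&=e^{-my}\big[w'\,dt\wedge B_0-mw\,(dr\wedge B_0+yG)\big],\\ p&=e^{-my}\big[m^2w\,(B_0+y\,\iota_{\nabla r}G)-w'(1+my)\,\iota_{\nabla t}G\big].\end{aligned}$$

In an orthonormal frame $B_0=dt/r+O(r^{-2})$ and $G=-dr\wedge dt/r^2+O(r^{-3})$. Hence $dt\wedge B_0$, $dr\wedge B_0+yG$, $B_0+y\,\iota_{\nabla r}G$ and $\iota_{\nabla t}G$ are all $O(r^{-2})$, and so square integrable. Combining the two regions and using (11), we find

$$\Big|\int_{S_u^-}\big(\tfrac12F_{\mu\nu}P^{\mu\nu}+A\cdot p\big)dV\Big|\lesssim\frac{\mathcal N}m\big(m^2|w|+|w'|+|w''|\big). \tag{17}$$

Now we join the two currents at $r=R$. There $dk=0$ and $\Xi^{r\nu}=0$, so

$$j^r_{\rm in}-j^r_{\rm out}=w\,(\Phi F^{tr}+cA^r).$$

The radial component of (1) gives $4\pi\dot Q=m^2\oint\Sigma A^rd\Omega$. Also $m^2\Phi/c=\gamma$. The current $j$ vanishes near the future horizon, where $u\to\infty$. The divergence theorem in the region $v\ge0$ therefore yields

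$$4\pi\Phi\int_0^tw\,\big(Q+\dot Q/\gamma\big)\,du=\int_{S_0^+}j^v\,dV+\int_0^tdu\int_{S_u^-}\nabla\cdot j\;dV . \tag{18}$$

In the source term of (14), $J\cdot B=\Phi\,J\cdot T+J\cdot\nabla k$. The first part contributes $4\pi\Phi\int wQ_*\,du$ to (18). The second contains only $J^r$ and $J^\theta$, and contributes $O(\|J\|_t\sup|w|)$.

It remains to estimate the integral over $S_0^+$. The forms $B$ and $G$ are smooth across the future horizon. Outside $R$, the $L^2$ norms of $e^{-my}B_0$ and $(1+my)e^{-my}G$ are $O(m^{-1/2})$ and $O(1)$. So all terms except the one with $\Xi$ are $O(m^{-1}E_0^{1/2}\sup|w|)$.

For the term with $\Xi$, note that $u=-2\rho$ on $S_0^+$ and $\nabla u\cdot\nabla v=g^{vv}-2\rho'^2\Delta/\Sigma$. Hence

$$\Sigma\,w'\,\Xi^{v\nu}A_\nu=\Big(\Sigma g^{vv}w'+\Delta\rho'\,\frac{dw}{dr}\Big)\,\beta\cdot A ,$$

where $g^{vv}$ and $\Delta\rho'=2r\zeta$ are smooth. We integrate the second term by parts in $r$. There are no boundary terms, since $w=0$ near $r_+$ and $\zeta(R)=0$. In ingoing coordinates the angular components satisfy $\partial_rA_i=F_{ri}+\partial_iA_r$, and the last derivative can be moved onto $\beta$ by integrating over the sphere. Only $F$ and $A$ then remain, undifferentiated and with bounded coefficients. Thus

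$$\Big|\int_{S_0^+}j^v\,dV\Big|\lesssim m^{-1}E_0^{1/2}\,\big(\sup|w|+\sup|w'|\big).$$

We multiply (18) by $\gamma/4\pi\Phi$ and use (17), together with $\sup|w|\le\int|w'|$ and $\sup|w'|\le\int|w''|$. The result is

$$\Big|\int_0^tw\,\big(\dot Q+\gamma Q-\gamma Q_*\big)\,du\Big|\lesssim m\,\mathcal N\int_0^t\big(\gamma|w|+|w'|+|w''|\big)\,du . \tag{19}$$

To pass to a pointwise statement, consider the electric flux through the spheres $R\le r\le R+1$. By (1), its derivatives in $t$ and $r$ are $(m^2/4\pi)\oint\Sigma A^rd\Omega$ and $-(m^2/4\pi)\oint\Sigma A^td\Omega$. By (11), its average $\bar Q$ over this layer obeys

$$|\bar Q|\lesssim\mathcal N,\qquad |Q-\bar Q|+|d\bar Q/dt|\lesssim m\,\mathcal N . \tag{20}$$

So $Q$ changes by $O(m\mathcal N)$ in a unit time. Since also $|Q_*|\lesssim\mathcal N$, this proves (6) for $t\le1$.

For $t>1$ take $w=e^{\gamma(u-t)}\chi(u-t)$, where $\chi$ is a fixed smooth function equal to 1 on $(-\infty,-1]$ and to 0 on $[0,\infty)$. The integral on the right of (19) is then bounded independently of $t$ and $m$. On the left,

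$$\begin{aligned}\int_0^tw\,(\dot Q+\gamma Q)\,du&=-e^{-\gamma t}Q(0)-\int_{t-1}^t\chi'(u-t)\,e^{\gamma(u-t)}Q\,du\\&=Q(t)-e^{-\gamma t}Q(0)+O(m\mathcal N).\end{aligned}$$

Omitting $\chi$ from the term with $Q_*$ costs $O(\gamma\mathcal N)$. This completes the proof of (6).

Let us now turn to the limiting cases, keeping $\mathcal N$ bounded as $m\to0$. First, at early times (6) gives

$$|Q(t)-Q(0)|\lesssim(m+\gamma t)\,\mathcal N .$$

Whatever the sources do, the charge is conserved to leading order for $t\ll1/m^2r_+$. This excludes both the time scale $1/m$ of Refs. [4] and the mass-independent one of Refs. [5]. The discontinuity at $m=0$ found in Refs. [2,3] arises because the limits $m\to0$ and $t\to\infty$ do not commute.

Next, in the absence of sources,

$$Q(t)=Q(0)\,e^{-m^2r_+t}+O(mM)$$

for all initial data of bounded energy. The hole discharges like a capacitor of capacitance $1/\Phi=2M$ with a leak of conductance $m^2(r_+^2+a^2)$, which is $m^2$ times the horizon area divided by $4\pi$.

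For a stationary source away from the horizon, $Q$ relaxes at the same rate to $Q_*$. A small body of charge $q$, circling at $(r,\theta)$ with angular velocity $\Omega$ and four-velocity $U$, gives

$$Q_*=-q\,\frac{U_t}{U^t}=q\Big[1-\frac{2Mr}{\Sigma}\big(1-a\Omega\sin^2\theta\big)\Big]. \tag{21}$$

At $a=0$ this is (2). With rotation, a body at rest becomes completely screened already as it approaches the ergosurface. A body of negative energy inside the ergoregion is overscreened, and the observed charge has the opposite sign.

A neutral toroidal current $J=J^\phi Z$ gives

$$Q_*=2Ma\int\frac{r\sin^2\theta}{\Sigma}\,J^\phi\,dV .$$

For a distant loop creating a magnetic field $\mathcal B$ at its centre, this tends to Wald's charge $2Ma\mathcal B$ [9]. With a massive photon the hole acquires this charge although no charged particle falls into it.

The order of the error in (6) cannot be improved. Take $J=0$, zero initial electric field, and the spatial potential $m^{-1}dh(r)$, where $h$ is smooth with compact support in $r>4$ and $h'(R)\ne0$. Then $E_0=O(1)$, $Q(0)=0$ and $\dot Q(0)=m\Delta(R)h'(R)$. By the field equations, the solutions $\partial_tA$ and $\partial_t^2A$ also have initial energy $O(1)$. Applying (20) to them gives $\ddot Q=O(m)$. Hence $|Q|$ is bounded below by a multiple of $m$ at a small fixed time.

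So far the space-time was asymptotically flat. Let us now add a cosmological constant $\Lambda>0$. The Kerr–de Sitter metric [12] is

$$ds^2=-\frac\Delta\Sigma\big(dt-a\sin^2\theta\,d\phi\big)^2+\frac{\Delta_\theta\sin^2\theta}\Sigma\big[(r^2+a^2)\,d\phi-a\,dt\big]^2+\Sigma\Big(\frac{dr^2}\Delta+\frac{d\theta^2}{\Delta_\theta}\Big),$$

where $\Delta=(r^2+a^2)(1-\Lambda r^2/3)-2Mr$, $\Delta_\theta=1+\Lambda a^2x^2/3$, and $\phi$ has period $2\pi/(1+\Lambda a^2/3)$. Let the black hole and cosmological horizons $r_+<r_c$ be simple roots of $\Delta$. Fix $R$ between them, with $J=0$ for $r\ge R$. The proof needs three changes.

First, we take $\rho(R)=0$ and $\rho'=\zeta\,(r^2+a^2-\Delta)/\Delta$. Now $\zeta$ decreases from 1 near $r_+$ to $-1$ near $r_c$ and vanishes near $R$. We have $N^2=\Sigma\Delta/\mathcal A$ with $\mathcal A=(r^2+a^2)^2-a^2\Delta\sin^2\theta/\Delta_\theta$, and

$$\mathcal A-(r^2+a^2-\Delta)^2=\Delta\big[2(r^2+a^2)-\Delta-a^2\sin^2\theta/\Delta_\theta\big]\asymp\Delta .$$

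So (10) holds on both sides of $R$, with $e_1$ reversed for $r>R$.

Second, now $\nabla\cdot H=-2\Lambda Z^\flat$. This only replaces $m^2\psi$ by $(m^2+2\Lambda)\psi$ in (7), (8) and $\Theta$. The additional positive term in the energy takes the place of the radial Hardy inequality, and (11) follows as before.

Third, instead of (16) we use the current (13) in the outer region as well. On the side of the horizon $r_h$ we put

$$\Phi_h=\frac{r_h}{r_h^2+a^2},\qquad c_h=\pm\frac1{r_h^2+a^2},\qquad k=|\zeta|\,c_h\,a^2\int_0^x\frac{x\,dx}{\Delta_\theta},$$

with the upper sign for $r_+$ and the lower for $r_c$. Equation (12) is unchanged. The function $B(K)=r(r^2+a^2)/\mathcal A-\Phi_h$ vanishes at $r_h$, so $B$ is smooth there and $\rho'B(K)$ is bounded. At each horizon $\nabla^ru=-1/(c_h\Sigma)$ and $\beta^\theta=-c_ha^2x\sin\theta/\Sigma$, so (15) holds at both. The estimates made for the inner region thus apply on both sides.

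The jump of the current at $R$ is now $w\,[(\Phi_+-\Phi_c)F^{tr}+(c_+-c_c)A^r]$. Repeating the steps from (18) on, with a thinner layer in (20), we obtain (6) with

$$\gamma=m^2\,\frac{(r_c-r_+)(r_+r_c-a^2)}{r_+^2+r_c^2+2a^2},\qquad Q_*=\frac1{\Phi_+-\Phi_c}\int_{S_t^-}J\cdot(\Phi_+dt-B_0)\,dV , \tag{22}$$

and with $C$ depending on $a$, $\Lambda$ and $R$. The rate is positive because $\Phi_+-\Phi_c=\Lambda(r_c^2-r_+^2)/6M$, and it tends to $m^2r_+$ as $r_c\to\infty$. For a static shell and $a=0$, Eq. (2) is replaced by

$$Q_*=q\,\frac{1-r_+/R_c}{1-r_+/r_c}.$$

The mechanism of Ref. [3] therefore survives in the presence of a cosmological horizon, even when the Compton wavelength of the photon far exceeds the horizon size.

These results concern test fields on a fixed metric. The error in (6) is absolute, so the law does not describe the tails that may dominate once $e^{-\gamma t}$ has dropped to the order of $mM$. For $\Lambda>0$ we have treated $m\to0$ at fixed $\Lambda$, and we do not claim uniformity in $\Lambda$.

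Within these limits, $\gamma$ is the rate that should enter estimates of the cosmological electric asymmetry generated by black holes [3,13]. For $m=10^{-18}$ eV and a hole of ten solar masses, $1/\gamma$ is of the order of a century, whereas $1/m$ is about ten minutes.

---

[1] J. D. Bekenstein, Phys. Rev. D **5**, 1239 and 2403 (1972); C. Teitelboim, Phys. Rev. D **5**, 2941 (1972).

[2] A. Vilenkin, Phys. Rev. D **20**, 373 (1979); B. Léauté and B. Linet, Gen. Rel. Grav. **17**, 783 (1985).

[3] A. D. Dolgov, H. Maeda and T. Torii, hep-ph/0210267.

[4] S. Coleman, J. Preskill and F. Wilczek, Nucl. Phys. B **378**, 175 (1992); A. Pawl, Phys. Rev. D **70**, 124005 (2004).

[5] A. L. Erofeev, Eur. Phys. J. C **80**, 495 (2020); A. D. Dolgov and K. S. Gudkova, arXiv:2006.16332.

[6] M. Mirbabayi and A. Gruzinov, arXiv:1303.2665.

[7] R. A. Konoplya, A. Zhidenko and C. Molina, gr-qc/0602047; B. E. Gunara, arXiv:2603.23905.

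[8] K. Prabhu and R. M. Wald, arXiv:1708.03248.

[9] R. M. Wald, Phys. Rev. D **10**, 1680 (1974).

[10] T. Damour, Phys. Rev. D **18**, 3598 (1978); R. L. Znajek, Mon. Not. R. Astron. Soc. **185**, 833 (1978).

[11] P. Pani, V. Cardoso, L. Gualtieri, E. Berti and A. Ishibashi, Phys. Rev. Lett. **109**, 131102 (2012); S. R. Dolan, arXiv:1806.01604.

[12] B. Carter, Commun. Math. Phys. **10**, 280 (1968).

[13] A. D. Dolgov and D. N. Pelliccia, Phys. Lett. B **650**, 97 (2007).
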